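\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}  \newcommand{\ka}{\kappa}  \newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}  \newcommand{\be}{\beta}   \newcommand{\ga}{\gamma}
\newcommand{\su}{\subseteq} \newcommand{\se}{\setminus}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathbb B} \newcommand{\qq}{\mathbb Q}
\newcommand{\tr}{\mathbb S}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\pf}{\par\noindent{\bf Proof:}\par}
\newcommand{\qed}{\par\noindent$\Box$\par\medskip}
\newcommand{\pfof}[1]{\bigskip\noindent{\bf Proof of Theorem \ref{#1}.}\medskip}
\newtheorem{theorem}{Theorem} \newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large Martin's Axiom and Sets of $\aleph_2$ Reals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

A real is an element of $2^\om$. Call a set an {\em $\om_1$-intersection}
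if it can be written as
$$\bigcap_{\al<\om_1}B_\al$$
with each $B_\al$ Borel. By a theorem of Sierpi\'nski, every $\Pi^1_2$ set
has this form. All projective classes in this paper are boldface.
We write $\MA(\ka)$ for Martin's Axiom with $\ka$ dense sets; it implies
$\ka<\cc$. Standard facts used without comment can be found in
Jech \cite{J} and Fremlin \cite{F}.

Long intersections of Borel sets govern the possible sizes of maximal
families. For example, the real sequences orthogonal to a given one form a
Borel set. Miller and Stepr\=ans \cite{MSt} combined this with a
compactness principle for Borel sets, due to Miller \cite{M1}, to exclude
maximal orthogonal families of size strictly between $\aleph_1$ and $\cc$
from the Cohen model. They went on to ask about Martin's Axiom. We take up
that question for the Borel intersections themselves, rather than for
orthogonal families.

Martin's Axiom tends to make all cardinals below $\cc$ behave alike, and it
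supplies many reals meeting any reasonable list of $\aleph_1$ requirements.
One might therefore expect an $\om_1$-intersection with more than
$\aleph_1$ elements to have $\cc$ elements. This is never the case when
$\cc>\aleph_2$.

For ordinal valued functions on $\om_1$, write $f<^*g$ if $f(\al)<g(\al)$
for all but countably many $\al$. A {\em $\ka$-chain} is a
$<^*$-increasing sequence of length $\ka$ in $\om_1^{\om_1}$.

\begin{theorem}\label{main}
$\MA(\aleph_2)$ implies that every set of at most $\aleph_2$ reals is an
intersection of $\aleph_1$ $F_\sigma$ sets. More generally, if $\ka$ is
uncountable, $\MA(\ka)$ holds, and there is a $\ka$-chain, then the same is
true of every set of at most $\ka$ reals.
\end{theorem}

Here $F_\sigma$ cannot be changed to $G_\delta$. Under $\MA(\aleph_1)$, an
uncountable intersection of $\aleph_1$ open sets is comeager in some
perfect set.

Martin and Solovay \cite{MS} proved that if $\MA+\neg\mathrm{CH}$ holds and
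$\om_1^L=\om_1$, then every set of $\aleph_1$ reals is $\Pi^1_1$ and every
union of $\aleph_1$ Borel sets is $\Sigma^1_2$; see also \cite[\S23]{M2}.
For larger sets, the closest earlier work we know is that of
Harrington \cite{Ha}. Assuming $\om_1^L=\om_1$, he made a given set of
reals $\Pi^1_2$ by a forcing designed for the purpose, and so obtained long
projective wellorderings. At $\aleph_2$ it turns out that Martin's Axiom
does all of the coding by itself.

\begin{theorem}\label{proj}
Assume $\MA$, $\cc>\aleph_2$, and $\om_1^L=\om_1$.

(a) Every set of at most $\aleph_2$ reals is $\Pi^1_2$.

(b) Every union of $\aleph_2$ $\Sigma^1_3$ sets is $\Sigma^1_3$.

(c) Every ordinal below $\om_3$ is the type of a $\Pi^1_2$ wellordering.

(d) The structure $(H(\om_3),\in)$ is interpretable without parameters in
second order arithmetic.
\end{theorem}

The class in (a) is optimal, since a $\Sigma^1_2$ set with more than
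$\aleph_1$ elements has a perfect subset. By (d), these hypotheses make
Kurepa's hypothesis and the existence of an $\om_2$-Aronszajn tree
equivalent to projective sentences.

Hausdorff \cite{H} partitioned the reals into $\aleph_1$ $F_{\sigma\delta}$
sets. Brian and Miller \cite{BM} asked whether $\MA$ implies, or even
allows, a partition into $\ka$ Borel sets for $\aleph_1<\ka<\cc$.
Theorem \ref{main} settles the case $\ka=\aleph_2$. In particular, Miller's
compactness principle always fails under $\MA(\aleph_2)$.

\begin{theorem}\label{part}
$\MA(\aleph_2)$ implies that $2^\om$ can be partitioned into exactly
$\aleph_2$ nonempty $F_{\sigma\delta}$ sets.
\end{theorem}

Is $\aleph_2$ just the first step of an induction? The next result shows
that it is not. In a ccc extension, the exact limit is read off from the
ground model.

\begin{theorem}\label{bound}
Let $V[G]$ be any ccc extension of $V$, and let $\la=(2^{\aleph_1})^V$.

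(a) If $\MA(\aleph_1)$ holds in $V[G]$, then every projection of an
$\om_1$-intersection, and so every $\Sigma^1_3$ set, either has at most
$\la$ elements or contains a perfect set.

(b) If $\mathrm{CH}$ holds in $V$ and $\MA(\la)$ holds in $V[G]$, then every
set of at most $\la$ reals in $V[G]$ is an intersection of $\aleph_1$
$F_\sigma$ sets.
\end{theorem}

Thus in {\em every} ccc extension of $L$ satisfying $\MA+\cc>\aleph_2$, a
set of fewer than $\cc$ reals is $\Pi^1_2$ iff it has at most $\aleph_2$
elements. If moreover $\cc>\aleph_3$, then the types of $\Sigma^1_3$
wellorderings are exactly the ordinals below $\om_3$, since a longer one
would have a $\Sigma^1_3$ initial segment of size $\aleph_3$. So such a
model has no $\Sigma^1_3$ wellordering of the reals. For comparison,
Harrington \cite{Ha} obtained a $\Delta^1_3$ wellordering with $\cc$
arbitrarily large by ccc forcing, and Fischer, Friedman and
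Zdomskyy \cite{FFZ} obtained one together with $\MA+\cc=\aleph_3$.

Nor does $\MA$ capture sets of size $\aleph_3$ at some higher projective
level.

\begin{theorem}\label{all}
In $L$, let $\ka>\aleph_2$ be regular and not the successor of a cardinal
of countable cofinality. There is a ccc extension of $L$ satisfying
$\MA+\cc=\ka$ in which every set of at most $\aleph_2$ reals is $\Pi^1_2$,
and every projective set with more than $\aleph_2$ elements contains a
perfect set.
\end{theorem}

If we are not confined to ccc forcing, the opposite extreme is possible.

\begin{theorem}\label{every}
Let $\ka\geq\aleph_2$ be regular in $L$. There is a cardinal preserving
extension of $L$ satisfying $\MA+\cc=\ka$ in which every set of fewer than
$\cc$ reals is $\Pi^1_2$.
\end{theorem}

\begin{center}
The Proofs
\end{center}

\pfof{main}

The plan is to attach to the points of the given set $X$ distinct members of
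a chain. We then find an $\om_1$-intersection $Y\supseteq X$ to which the
attachment extends, so that any two points of $Y$ still get
$<^*$-comparable functions. This wellorders $Y$, and a suitable choice of
the chain keeps the wellordering short. By the first lemma, that is enough.

\begin{lemma}\label{basic}
Assume $\MA(\ka)$, and let $X$ be a set of at most $\ka$ reals.

(a) Every function from $X$ into $\om$ or $2^\om$ extends to a Borel
function on $2^\om$.

(b) If $X$ is contained in an $\om_1$-intersection $Y$ with $|Y|\leq\ka$,
then $X$ is an intersection of $\aleph_1$ $F_\sigma$ sets.
\end{lemma}
\pf
We use two standard consequences of $\MA(\ka)$. Every subset of a set of at
most $\ka$ reals is relatively $G_\delta$, and every subset of $\om^\om$ of
size at most $\ka$ lies in a $\sigma$-compact set. The first gives (a),
when applied to the preimages of the basic clopen sets.

It also shows that in (b) the set $X$ is the intersection of $Y$ with a
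Borel set, so $X$ is an $\om_1$-intersection. It remains to find an
$F_\sigma$ set between $X$ and any given nonempty Borel set $B\supseteq X$.
Take a continuous surjection $\phi:\om^\om\to B$ and pick one preimage of
each point of $X$. These preimages lie in a $\sigma$-compact set $K$, and
$\phi[K]$ is as required.
\qed

The next lemma is the combinatorial core. Its poset is a relative of those
used to specialize trees \cite{BMR} and to thin out almost disjoint
families \cite{Bau}.

\begin{lemma}\label{color}
Assume $\MA(\ka)$. Let $T$ and $I$ have size at most $\ka$, let $\prec$ be
an irreflexive relation on $T$, and let $I$ be the disjoint union of $I_0$
and $I_1$. Suppose $A_i\su T$ for $i\in I$, and
$$D_{ij}=\{s\in T:\ s\prec t\mbox{ for some }t\in A_i\cap A_j\}$$
is countable whenever $i\in I_0$ and $j\in I_1$. Then there is
$c:I\times T\to\om$ with no clash. Here a {\em clash} consists of
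$i\in I_0$, $j\in I_1$, and $s,t\in A_i\cap A_j$ such that
$$s\prec t,\qquad c(i,s)=c(i,t),\qquad c(j,s)=c(j,t).$$
\end{lemma}
\pf
Force with the finite partial functions from $I\times T$ to $\om$ that have
no clash. Any point can be added to the domain of a condition by giving it
an unused value. So it suffices to verify the ccc.

Let $p_\xi$ for $\xi<\om_1$ be conditions. After extending them, we may
assume that the domain of $p_\xi$ is a rectangle $F_\xi\times S_\xi$. After
thinning out, we may assume that the $F_\xi$ form a $\Delta$-system with
root $F$ and the $S_\xi$ form a $\Delta$-system with root $S$. The set
$$D=\bigcup\{D_{ij}: i\in F\cap I_0,\ j\in F\cap I_1\}$$
is countable. Discarding countably many conditions, we get
$S_\xi\cap D\su S$ for all $\xi$.

Let the {\em type} of $i\in F_\xi$ in $p_\xi$ record whether $i\in I_0$,
the set $A_i\cap S$, and the values $p_\xi(i,s)$ for $s\in S$. There are
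countably many types. Thinning out again, we may assume that each $i\in F$
has the same type in every $p_\xi$, and that the same types occur in every
$p_\xi$.

Fix $\xi\neq\eta$. The domains of $p_\xi$ and $p_\eta$ meet in $F\times S$,
so $p_\xi\cup p_\eta$ is a function. Suppose it has a clash $i,j,s,t$.

Case 1. Both $i$ and $j$ are in $F$.

Then $s\in D$, so $s\in S$. The clash already occurs in $p_\xi$ if
$t\in S_\xi$, and in $p_\eta$ if $t\in S_\eta$.

Case 2. One of $i,j$ is not in $F$.

Call it $k$ and call the other one $l$. By symmetry suppose
$k\in F_\xi\se F$. Then $s,t\in S_\xi$. If $l\in F_\xi$, the clash occurs
in $p_\xi$. Otherwise $l\in F_\eta\se F$, and so
$s,t\in S_\xi\cap S_\eta=S$. Choose $l'\in F_\xi$ whose type in $p_\xi$ is
the type of $l$ in $p_\eta$. Replacing $l$ by $l'$ gives a clash in
$p_\xi$.

Both cases are contradictory, so $p_\xi$ and $p_\eta$ are compatible.
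\qed

Let $R\su(\om_1)^6$ and $f,g\in\om_1^{\om_1}$. Say that the pair $(f,g)$
{\em eventually avoids} $R$ if there is $\theta<\om_1$ such that
$$(\al,\be,f(\al),f(\be),g(\al),g(\be))\notin R
\quad\mbox{for all }\al,\be\geq\theta.$$

\begin{lemma}\label{hull}
Assume $\MA(\ka)$ with $\ka$ uncountable. Let $X$ be a set of at most $\ka$
reals, and let $f_x\in\om_1^{\om_1}$ for $x\in X$. Suppose $(f_x,f_{x'})$
eventually avoids $R$ whenever $x\neq x'$. Then there are an
$\om_1$-intersection $Y\supseteq X$ and functions $f_y\in\om_1^{\om_1}$ for
$y\in Y$ such that

(a) $(f_y,f_{y'})$ eventually avoids $R$ for all distinct $y,y'\in Y$, and

(b) for each $y\in Y$ and $\al<\om_1$ there is $x\in X$ with
$f_x(\al)=f_y(\al)$.
\end{lemma}
\pf
For $s\in R$ and $t=(\al,\be,\xi,\eta,\xi',\eta')\in R$, let $s\prec t$
mean that all six entries of $s$ are below $\min(\al,\be)$. Put
\begin{eqnarray*}
A^0(f)&=&\{(\al,\be,\xi,\eta,\xi',\eta')\in R:\ f(\al)=\xi,\ f(\be)=\eta\},\\
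A^1(g)&=&\{(\al,\be,\xi,\eta,\xi',\eta')\in R:\ g(\al)=\xi',\ g(\be)=\eta'\}.
\end{eqnarray*}
If $(f,g)$ eventually avoids $R$ with witness $\theta$, then every
$\prec$-predecessor of a member of $A^0(f)\cap A^1(g)$ lies in the countable
set $\theta^6$. If $(f,g)$ does not eventually avoid $R$, then by recursion
we can find a $\prec$-increasing $\om_1$-sequence in $A^0(f)\cap A^1(g)$.

For each clopen $U\su2^\om$, apply Lemma \ref{color} with $T=R$,
$I_0=X\cap U$, $I_1=X\se U$, and $A_x=A^e(f_x)$ for $x\in I_e$. This gives
$c_U:X\times R\to\om$ with no clash. By Lemma \ref{basic}, extend each of
the functions $x\mapsto c_U(x,t)$ to a Borel function on $2^\om$, keeping
the same name. Also, for each $\al<\om_1$, choose a Borel function
$w_\al:2^\om\to2^{\om\times\om}$ such that for $x\in X$ the relation
$w_\al(x)$ wellorders $\om$ in type $\om+f_x(\al)$.

Let $Y_0$ be the set of $y$ such that every $w_\al(y)$ wellorders $\om$.
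It is an intersection of $\aleph_1$ coanalytic sets, hence an
$\om_1$-intersection. For $y\in Y_0$, define $f_y(\al)$ so that $w_\al(y)$
has type $\om+f_y(\al)$.

Call a set {\em basic} if it is clopen or has one of the forms
$$\{y: w_\al(y)\mbox{ wellorders $\om$ in type }\om+\xi\},\qquad
\{y:c_U(y,t)=n\}.$$
The basic sets are Borel, and there are at most $\aleph_1$ of them. Obtain
$Y$ from $Y_0$ by removing every finite intersection of basic sets which is
disjoint from $X$. Then $Y$ is an $\om_1$-intersection containing $X$, and
\begin{quote}
$(*)$ a finite intersection of basic sets which meets $Y$ also meets $X$.
\end{quote}
This gives (b) at once.

Suppose (a) fails for $y\neq y'$. Choose a clopen $U$ with $y\in U$ and
$y'\notin U$. The set $A^0(f_y)\cap A^1(f_{y'})$ contains a
$\prec$-increasing $\om_1$-sequence, so it contains $s\prec t$ with
$$c_U(y,s)=c_U(y,t)\quad\mbox{and}\quad c_U(y',s)=c_U(y',t).$$
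The fact that $s,t\in A^0(f_y)$ depends on at most four values of $f_y$.
So by $(*)$ there is $x\in X\cap U$ with $s,t\in A^0(f_x)$ and
$c_U(x,s)=c_U(x,t)$. Likewise there is $x'\in X\se U$ with
$s,t\in A^1(f_{x'})$ and $c_U(x',s)=c_U(x',t)$. Now $x,x',s,t$ is a clash
for $c_U$, a contradiction.
\qed

We can now prove the theorem. There is always an $\om_2$-chain, because any
functions $g_i\in\om_1^{\om_1}$ for $i<\om_1$ are all $<^*$-below the
function $\al\mapsto\sup_{i<\al}(g_i(\al)+1)$. So it suffices to prove the
second assertion.

Let $\mathcal H$ be the set of all $h:\om_1\to\om_1+1$ such that some
$\ka$-chain lies entirely $<^*$-below $h$. The constant function $\om_1$
is in $\mathcal H$. The relation $<^*$ is wellfounded, a fact familiar from
the work of Galvin and Hajnal \cite{GH}. So we can choose a $<^*$-minimal
$h\in\mathcal H$ and a $\ka$-chain below it. By changing countably many
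values of $h$ and of each member of the chain, we may assume that every
member is strictly below $h$ everywhere.

Let $|X|\leq\ka$, and assign distinct members $f_x$ of the chain to the
points $x\in X$. Put
$$R=\{(\al,\be,\xi,\eta,\xi',\eta'):\ \xi\leq\xi'\mbox{ and }\eta\geq\eta'\}.$$
A pair $(f,g)$ eventually avoids $R$ iff one of the sets
$\{\al:f(\al)\leq g(\al)\}$ and $\{\be:f(\be)\geq g(\be)\}$ is countable,
that is, iff $g<^*f$ or $f<^*g$. So Lemma \ref{hull} applies. By its clause
(a), the relation $f_y<^*f_{y'}$ wellorders $Y$. By clause (b), every $f_y$
is below $h$.

If $|Y|>\ka$, then some $y\in Y$ has a set of predecessors of order type
$\ka$. But then $f_y\in\mathcal H$ and $f_y<^*h$, contrary to the choice of
$h$. Hence $|Y|\leq\ka$, and Lemma \ref{basic}(b) finishes the proof.
\qed

\pfof{proj}

By the Martin--Solovay theorem, every $\om_1$-intersection is $\Pi^1_2$.
So (a) follows from Theorem \ref{main}. It applies equally to subsets of
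$2^\om\times2^\om$, which gives (c).

For (b), take a universal $\Sigma^1_3$ set $U$ and let $X$ consist of one
index for each of the given sets. Their union is
$\{y:\exists x\,(x\in X\wedge(x,y)\in U)\}$, which is $\Sigma^1_3$ by (a).

For (d), use universal sets to quantify over $\Pi^1_2$ sets and relations
within second order arithmetic. By (a), a $\Pi^1_2$ set has size at most
$\aleph_1$ iff it carries a $\Pi^1_2$ wellordering whose proper initial
segments are countable. It has size at most $\aleph_2$ iff it carries one
whose proper initial segments have size at most $\aleph_1$. So both
properties are definable from an index.

A {\em code} is an index for a triple $(D,E,d)$, where $D$ is a set of at
most $\aleph_2$ reals, $E$ is a wellfounded extensional relation on $D$,
and $d\in D$. It denotes the image of $d$ under the transitive collapse.
The set of codes is definable, and by (a) the sets denoted are exactly the
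members of $H(\om_3)$.

Codes for $(D,E,d)$ and $(D',E',d')$ denote the same set iff some
isomorphism between an $E$-downward closed subset of $D$ and an
$E'$-downward closed subset of $D'$ takes $d$ to $d'$. Any such isomorphism
is $\Pi^1_2$ by (a), so this relation is definable. Finally, the first set
belongs to the second iff it is denoted by $(D',E',e)$ for some
$E'$-predecessor $e$ of $d'$.
\qed

\pfof{part}

Let $X=\bigcap_{\al<\om_1}F_\al$ have size $\aleph_2$, with each $F_\al$ an
$F_\sigma$ set. Use the singletons of $X$, together with the nonempty sets
of the form $(\bigcap_{\be<\al}F_\be)\se F_\al$.
\qed

\pfof{bound}

We start with (b). In $V$, use CH to fix an injection
$e:2^{<\om_1}\to\om_1$. The functions $\al\mapsto e(v\res\al)$, for
$v\in2^{\om_1}\cap V$, form a family of size $\la$ which is
{\em eventually different}: any two members agree only countably often.
Given a set $X$ of at most $\la$ reals in $V[G]$, assign distinct members of
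this family to its points. Apply Lemma \ref{hull} with
$$R=\{(\al,\be,\xi,\eta,\xi',\eta'):\xi=\xi'\}.$$
The resulting functions $f_y$ for $y\in Y$ are eventually different. By
Lemma \ref{basic}(b), it remains to see that $|Y|\leq\la$.

This is an argument of Baumgartner \cite{Bau}. Suppose $p$ forces that
$\dot g_i\in\om_1^{\om_1}$ for $i<\la^+$ are eventually different. By the
ccc, for $i<j$ there is $\theta(i,j)<\om_1$ such that $p$ forces $\dot g_i$
and $\dot g_j$ to differ at every $\al\geq\theta(i,j)$. By the Erd\H
os--Rado theorem $(2^{\aleph_1})^+\to(\aleph_2)^2_{\aleph_1}$ in $V$, the
function $\theta$ is constant on the pairs from some set of size
$\aleph_2$. Then $p$ forces that there are $\aleph_2$ distinct countable
ordinals, which is absurd. This proves (b).

\medskip

For (a), we show that a real outside a small submodel can be added again
and again by ccc forcing. The following notation is also used in the proof
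of Theorem \ref{all}.

In $V$, let $\bb$ be a ccc complete Boolean algebra, and let $G$ be generic
for it. For a large regular $\chi$, let $M\prec H(\chi)$ have size $\la$,
contain $\bb$, and be closed under $\om_1$-sequences. Then
$\bb_M=\bb\cap M$ is closed under countable joins, so it is a complete
subalgebra. Put $G_M=G\cap M$. For $a\in\bb$, let $\pi(a)$ be the least
element of $\bb_M$ above $a$. We regard names for reals as functions from
$\om$ into $\bb$. Thus $V[G_M]$ has at most $\la$ reals, and it contains
every real which has a name in $M$.

Say that a name for a real {\em splits} if each condition has two
extensions which force different values on one of its digits.

\begin{lemma}\label{quot}
Let $\bb'\supseteq\bb_M$ be a complete subalgebra of $\bb$ in $V$, let
$\dot x$ be a $\bb'$-name for a real, and let $b\in G\cap\bb'$ force that
$\dot x\notin V[\dot G_M]$. In $V[G_M]$ define
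$$\qq=\{a\in\bb':\ a\leq b,\ \pi(a)\in G_M\}.$$

(a) A filter on $\qq$ which is generic over $V[G_M]$ generates a
$V$-generic filter $H$ on $\bb'$ with $b\in H$ and $H\cap\bb_M=G_M$.

(b) Viewed as a $\qq$-name, $\dot x$ splits.

(c) $\qq$ has the ccc in $V[G]$.
\end{lemma}
\pf
The poset $\qq$ is the usual quotient of $\bb'$ by $G_M$, restricted below
$b$. So (a) is standard, as is the fact that $\qq$ has the ccc in $V[G_M]$.
If (b) failed, some condition would force $\dot x$ to equal a real of
$V[G_M]$, contrary to (a) and the choice of $b$.

Suppose $\qq$ has an antichain of size $\aleph_1$ in $V[G]$. Since $\bb$
has the ccc, the antichain is covered by a sequence
$\langle a_\xi:\xi<\om_1\rangle\in V$ of elements of $\bb'$ below $b$. Put
$$u(\xi,\eta)=\pi(a_\xi\wedge a_\eta).$$
Then $u\in M$, by the closure of $M$. We have $a_\xi\in\qq$ iff
$u(\xi,\xi)\in G$. Two such conditions $a_\xi,a_\eta$ are compatible in
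$\qq$ iff $u(\xi,\eta)\in G$. So $V[G]$ satisfies:
\begin{quote}
there is an uncountable $Z\su\om_1$ such that, for $\xi,\eta\in Z$,
we have $u(\xi,\eta)\in G$ iff $\xi=\eta$.
\end{quote}
By the maximum principle, there is $z:\om_1\to\bb$ such that
$\{\xi:z(\xi)\in\dot G\}$ is forced to be such a set $Z$ provided one
exists. This property of $z$ involves only the parameters $\bb$ and $u$, so
we can take $z\in M$. Its values are then in $\bb_M$, so the corresponding
$Z$ belongs to $V[G_M]$. Now $\{a_\xi:\xi\in Z\}$ is an uncountable
antichain of $\qq$ in $V[G_M]$, a contradiction.
\qed

Next we recall the usual way to add a perfect set of generic filters. For a
poset $\qq$, let $\tr(\qq)$ consist of all functions $p:2^{n_p}\to\qq$ with
$n_p<\om$. Put $q\leq p$ if $n_q\geq n_p$ and $q(s)\leq p(s\res n_p)$ for
all $s\in2^{n_q}$. Given a filter $K$ on $\tr(\qq)$ and $z\in2^\om$, let
$g_z$ be the filter on $\qq$ generated by $\{p(z\res n_p):p\in K\}$. Let
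$\dot x[g_z]$ be given by the digits of $\dot x$ which members of $g_z$
decide.

\begin{lemma}\label{tree}
(a) If every finite power of $\qq$ has the ccc, then so does $\tr(\qq)$.

(b) For each dense open $D\su\qq$ there is a dense subset of $\tr(\qq)$ such
that, if $K$ meets it, then every $g_z$ meets $D$.

(c) If $\dot x$ splits, there are countably many dense subsets of
$\tr(\qq)$ such that, if $K$ meets them, then $z\mapsto\dot x[g_z]$ is a
continuous injection of $2^\om$ into $2^\om$.

The conclusions of (b) and (c) remain true in any larger model.
\end{lemma}
\pf
The conditions with a fixed $n_p$ form a finite power of $\qq$, which gives
(a). For (b), use the set of $p$ with range contained in $D$.

For (c), let $E_m$ be the set of $p$ such that $n_p\geq m$, each $p(s)$
decides $\dot x\res m$, and for $s\neq t$ the conditions $p(s)$ and $p(t)$
force different values on some digit of $\dot x$. Since $\dot x$ splits,
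the finitely many pairs $s,t$ can be dealt with in turn, so $E_m$ is dense.
If $p\in K\cap E_m$, then $\dot x[g_z]\res m$ depends only on $z\res n_p$,
and $\dot x[g_z]\neq\dot x[g_{z'}]$ whenever $z\res m\neq z'\res m$.
\qed

Now we prove (a) of the theorem. In $V[G]$, let $C_\al\su2^\om\times2^\om$
be Borel for $\al<\om_1$. Suppose the projection $A$ of
$C=\bigcap_\al C_\al$ has more than $\la$ elements. Take $M$ as above,
containing names for Borel codes of all the $C_\al$.

Choose $(x,w)\in C$ with $x\notin V[G_M]$. Choose names $\dot x,\dot w$ for
these reals, and $b\in G$ forcing that $(\dot x,\dot w)$ is in every
$\dot C_\al$ and $\dot x\notin V[\dot G_M]$. Form $\qq$ as in
Lemma \ref{quot}, with $\bb'=\bb$. A filter $H$ as in clause (a) of that
lemma interprets the Borel codes just as $G$ does. So, by Borel
absoluteness, $\qq$ forces over $V[G]$ that $(\dot x,\dot w)\in C_\al$ for
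all $\al$.

Work in $V[G]$, where $\qq$ has the ccc. We use the standard absoluteness
argument for Martin's Axiom; compare \cite{Bag}. For each $\al$ take a
countable $N_\al\prec H(\chi)$ containing $\qq$, $\dot x$, $\dot w$, and
the code of $C_\al$. Each maximal antichain of $\qq$ in $N_\al$ is countable,
hence a subset of $N_\al$. If a filter $g$ meets all of these antichains,
then $g\cap N_\al$ is generic over $N_\al$. The forcing theorem and Borel
absoluteness then give $(\dot x[g],\dot w[g])\in C_\al$. Altogether we have
$\aleph_1$ dense open sets such that $(\dot x[g],\dot w[g])\in C$ for every
filter $g$ meeting them.

Under $\MA(\aleph_1)$ the ccc is productive, so $\tr(\qq)$ has the ccc.
Take a filter $K$ meeting the corresponding $\aleph_1$ dense sets from
Lemma \ref{tree}(b), and those from Lemma \ref{tree}(c). Then
$\{\dot x[g_z]:z\in2^\om\}$ is a perfect subset of $A$.
\qed

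\pfof{all}

In the last proof we relied on Borel absoluteness. Here we first arrange a
substitute which works for all projective formulas, by the method of
Robinson's infinite forcing \cite{R}.

Let $V=L$. Note that $\ka^{<\ka}=\ka$, and $\nu^{\aleph_0}<\ka$ for every
$\nu<\ka$. A {\em small extension} is an extension by a ccc poset of size
less than $\ka$. A small extension of $V$ has fewer than $\ka$ reals. A
finite support iteration over it of fewer than $\ka$ such posets again
gives a small extension.

Let the formulas of second order arithmetic be built from atomic ones by
$\wedge$, $\exists$, and $\neg$. To each formula $\varphi$ associate a
statement $\varphi^*$, to be evaluated in $H(\ka)$:
\begin{itemize}
\item $\varphi^*$ is $\varphi$ if $\varphi$ is atomic;
\item $(\varphi\wedge\psi)^*$ is $\varphi^*\wedge\psi^*$, and
$(\exists v\,\varphi)^*$ is $\exists v\,\varphi^*$;
\item $(\neg\varphi)^*$ says that no condition of any ccc poset forces
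$\varphi^*$.
\end{itemize}
By induction on $\varphi$, a true instance of $\varphi^*$ remains true in
all further small extensions. For negation, this holds because two small
extensions compose.

Call a small extension of $V$ {\em settled} if it satisfies
$\varphi^*\vee(\neg\varphi)^*$ for every $\varphi$ and every choice of real
and integer parameters in it. This is a definable property, since it refers
only to satisfaction in $H(\ka)$. In a settled model, $\varphi^*$ is
equivalent to $\varphi$, again by induction. Hence:
\begin{quote}
$(\dagger)$ if $N$ and $N'$ are settled and $N'$ is a small extension of
$N$, then they agree on all projective statements with parameters in $N$.
\end{quote}

Every small extension of $V$ has a settled small extension. Indeed, if an
instance of $(\neg\varphi)^*$ fails, then some small extension makes
$\varphi^*$ true. So a finite support iteration of length less than $\ka$
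takes care of all instances with parameters in a given model. Repeat this
$\om_1$ times, with finite supports. Each real of the final model appears at
a countable stage, so that model is settled.

Now take a finite support iteration of length $\ka$ of ccc posets of size
less than $\ka$. At even stages do the usual bookkeeping for
$\MA+\cc=\ka$. At odd stages pass to a settled extension. Let $\bb$ be the
completion of the iteration, and let $\bb_\al\su\bb$ correspond to its
first $\al$ steps. Let $G$ be generic and $G_\al=G\cap\bb_\al$. Call $\al$
{\em good} if $\bb_\al$ forces the extension to be settled. There are
cofinally many good $\al<\ka$. By $(\dagger)$ and the elementary chain
theorem, $V[G_\al]$ agrees with $V[G]$ on projective statements whenever
$\al$ is good.

By Theorem \ref{proj}, every set of at most $\aleph_2$ reals in $V[G]$ is
$\Pi^1_2$. Suppose $A=\{x:\varphi(x,r)\}$ is a projective set in $V[G]$
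with more than $\aleph_2$ elements. Take $M$ as before, of size
$\la=\aleph_2$, containing a name $\dot r$ for $r$. Choose
$x\in A\se V[G_M]$. Choose a good $\al$ so large that $x\in V[G_\al]$ and
$\bb_M\su\bb_\al$. Let $\dot x$ be a $\bb_\al$-name for $x$. Since
$\varphi(x,r)$ holds in $V[G_\al]$, some $b\in G_\al$ forces in $\bb_\al$
that $\varphi(\dot x,\dot r)$ holds and $\dot x\notin V[\dot G_M]$.

Form $\qq$ as in Lemma \ref{quot}, with $\bb'=\bb_\al$. It has the ccc in
$V[G]$, and so by $\MA$ all its finite powers do. These powers then have
the ccc in $V[G_\al]$ as well. So $\tr(\qq)$ is a ccc poset of size less
than $\ka$ in $V[G_\al]$. Let $K$ be generic for it over $V[G_\al]$, and let
$W$ be a settled small extension of $V[G_\al][K]$.

Consider any $z\in2^\om\cap W$. By Lemmas \ref{tree}(b) and \ref{quot}(a),
the filter $g_z$ generates a $V$-generic filter $H_z$ on $\bb_\al$ which
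contains $b$ and extends $G_M$. So $V[H_z]$ is settled and satisfies
$\varphi(\dot x[g_z],r)$.

Moreover, $W$ is a small extension of $V[H_z]$. To see this, write $W=V[J]$,
where $J$ is generic for a ccc complete Boolean algebra $\mathbb C$ of size
less than $\ka$. Since $V\su V[H_z]\su W$, the intermediate model theorem
\cite[Lemma 15.43]{J} gives a complete subalgebra $\mathbb D$ of
$\mathbb C$ with $V[H_z]=V[J\cap\mathbb D]$. The quotient of $\mathbb C$ by
$J\cap\mathbb D$ has the ccc in this model, and has size less than $\ka$.

By $(\dagger)$, the model $W$ satisfies $\varphi(\dot x[g_z],r)$ for all of
its reals $z$. So, by Lemma \ref{tree}(c), it satisfies the projective
statement that $\{x:\varphi(x,r)\}$ contains a perfect set. By $(\dagger)$
this statement holds in $V[G_\al]$, and therefore it holds in $V[G]$.
\qed

\pfof{every}

First add a $\ka$-chain to $L$ in the standard way. A condition consists of
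a countable $a\su\ka$, an ordinal $\delta<\om_1$, and a function
$p:a\times\delta\to\om_1$. A condition $(a',\delta',p')$ extends it if
$a'\supseteq a$, $\delta'\geq\delta$, $p'\supseteq p$, and
$$p'(\ga,\al)<p'(\ga',\al)
\quad\mbox{whenever $\ga<\ga'$ are in $a$ and $\delta\leq\al<\delta'$.}$$
This poset is countably closed and has size $\ka$. Two conditions with the
same $\delta$ which agree on their common domain are compatible, so CH and
the $\Delta$-system lemma give the $\aleph_2$-cc. Thus cardinals and the
equation $\ka^{<\ka}=\ka$ are preserved. By density, the rows of the
generic function form a $\ka$-chain.

Now force $\MA+\cc=\ka$ with a ccc poset. The chain is still a chain, so
Theorem \ref{main} applies to every uncountable cardinal below $\ka$. Hence
every set of fewer than $\cc$ reals is an $\om_1$-intersection. Since
$\om_1^L=\om_1$, the Martin--Solovay theorem shows that it is $\Pi^1_2$.
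\qed

\begin{center}
Open Questions.
\end{center}

\begin{enumerate}
\item Can the ground model be removed from Theorem \ref{bound}(a)? For
instance, suppose $\MA(\aleph_1)$ holds and there is no eventually
different family of size $\aleph_3$ in $\om_1^{\om_1}$. Must every
$\om_1$-intersection with more than $\aleph_2$ elements contain a perfect
set?

\item Does the first assertion of Theorem \ref{main} follow from
$\MA(\aleph_2)$ for $\sigma$-centered posets? Only Lemma \ref{color} uses
more than this.

\item Is there a ccc extension of $L$ satisfying $\MA+\cc=\aleph_3$ in which
the reals have a $\Sigma^1_3$ wellordering?
\end{enumerate}

\end{document}
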